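\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sd}{\mathcal{S}^{\downarrow}}
\newcommand{\Sb}{\overline{\mathcal{S}}^{\downarrow}}
\newcommand{\bs}{\bar{\mathbf s}}
\newcommand{\bS}{\bar{\mathbf S}}
\newcommand{\bnu}{\boldsymbol{\bar{\nu}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
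\newtheorem{rem}[thm]{Remark}

\title{\bf{\textsc{Multi-type Markov Branching trees:\\ scaling limits by the method of moments}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haas and Stephenson showed that multi-type Markov Branching trees with rare macroscopic splittings converge, once rescaled, to self-similar fragmentation trees. We give a short proof of this result, for the Gromov-Hausdorff-Prokhorov topology and in its three regimes (critical, solo and mixing). A single linear recursion governs both the joint moments of the heights of common ancestors of random points and the moments of the height of the tree. We solve it asymptotically by comparison with powers of the size. No functional limit theorem is needed, and the regimes differ only by a step of linear algebra. The proof also covers an intermediate regime left open by Haas and Stephenson, and lifts their restriction on the scaling exponent of non-conservative models.
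\end{abstract}

\tableofcontents

\setlength\parindent{0pt}
\setlength\parskip{7pt}

\section{Introduction}

A multi-type Markov Branching tree (MB tree) records the genealogy of a population whose members carry two marks, a \emph{size} in $\N=\{1,2,\ldots\}$ and a \emph{type} in $[\kappa]=\{1,\ldots,\kappa\}$. Individuals reproduce independently, with a law determined by their marks, and the sizes of siblings add up to at most the size of their parent. Suppose that an individual of size $n$ splits macroscopically with a probability of order $n^{-\gamma}$. Its tree of descendants then has a height of order $n^{\gamma}$, and one asks for the scaling limit. For $\kappa=1$, Haas and Miermont \cite{HM12} identified it as one of the fragmentation trees of \cite{HM04}; see also Rizzolo \cite{Riz15}. The multi-type problem was solved by Haas and Stephenson \cite{HS21}. The answer depends on how fast the type changes along a typical line of descent:
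\begin{itemize}
\item on the time scale $n^\gamma$ (\emph{critical regime}), the limit is a multi-type fragmentation tree in the sense of \cite{Steph18};
\item more slowly (\emph{solo regime}), it is the monotype tree attached to the type of the root;
\item faster (\emph{mixing regime}), it is a monotype tree whose dislocation measure is an average over the types.
\end{itemize}

The proof in \cite{HS21}, like that in \cite{HM12}, rests on a functional limit theorem for the size of a tagged fragment. This theorem comes from the companion paper \cite{HS18}, which builds on \cite{HM11}, and it has to be strengthened in the mixing regime. It is then combined with a study of the time at which several tagged leaves separate, and with a tail bound on the height obtained by a double induction. The more recent invariance principles of Bertoin, Curien and Riera \cite{BCR24}, for trees with integer labels, also start from the convergence of processes along branches.

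Our aim is to prove the theorems of \cite{HS21} without any such input. Sample points in the tree and multiply together the heights of some of their pairwise common ancestors. Removing the root shows that the expectation of this product, suitably normalised, solves a linear recursion
\[
u(n,i)-\E\Big[\sum_{\text{children}}u(\text{size},\text{type})\Big]=g(n,i),
\]
where $g$ only involves shorter products. We show that if $g$ is of order $n^{p-\gamma}$ then $u$ is of order $n^p$, with an explicit constant. This one estimate gives the convergence of the finite-dimensional marginals, and a few more lines turn it into the height bound needed for tightness. About the limit we only use its construction. We use no earlier scaling limit theorem, not even the monotype one.

The statements obtained are slightly stronger than those of \cite{HS21}: some types may be dead ends while others are not, and non-conservative models may have $\gamma\geq1$. One degenerate situation, in which fragments of different types tie for the largest mass, requires a precise reading of the hypothesis of the critical regime. We explain this after Theorem \ref{th:critical}.

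Several of the tools are borrowed. Moment methods for random metric measure spaces are developed in \cite{GPW09,FR24}, and polynomials that are additive under concatenation of trees appear in \cite{GGR16}. Computing moments inductively through a transfer estimate is classical in the analysis of algorithms, see e.g.\ \cite{FK04,Mar09}. The closest use that we know is by Dubach, Th\'evenin and Wagner \cite{DTW26}, who obtain the joint moments of distances in descent-biased trees by singularity analysis. Superharmonic functions of the size serve to control MB trees in \cite{Dad20,BCR24}. Our treatment of the mixing regime is an instance of the perturbed test function method \cite{PSV77}, and a correction of the same order occurs in the height bound of \cite{HS21}. Finally, the passage from the marginals to the whole tree follows the scheme of Aldous \cite{Ald93}, as in \cite{HM12,HS21}.

\textbf{Organization of the paper.} Section \ref{sec:main} defines the discrete and continuous trees and states the two theorems. Section \ref{sec:prelim} treats the linear recursion, the height of the discrete trees and the moments of the continuous ones. The theorems are proved in Section \ref{sec:proofs}.

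\section{The trees and their scaling limits}
\label{sec:main}

\subsection{The discrete model}

\textbf{Splitting distributions.} For $n\in\N$ and $i\in[\kappa]$, let $q_n^{(i)}$ be a probability distribution on the finite, possibly empty, lexicographically nonincreasing sequences $((\lambda_l,i_l))_l$ of elements of $\N\times[\kappa]$ with $\sum_l\lambda_l\leq n$. The MB tree $T_n^{(i)}$ is the family tree of a population started from one individual with marks $(n,i)$, in which an individual with marks $(m,j)$ draws the marks of its children from $q_m^{(j)}$. As in \cite{HS21}, we assume throughout that for all $n$ and $i$,
\begin{equation}
\label{hyp:finite}
\begin{array}{c}
\text{there are types } j_1=i,j_2,\ldots,j_k \text{ such that } q_n^{(j_l)}(\{(n,j_{l+1})\})>0 \text{ for } l<k\\[2pt]
\text{and } q_n^{(j_k)}(\text{no child has size } n)>0.
\end{array}
\end{equation}
This is equivalent to the a.s.\ finiteness of all the trees.

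Write $(n_v,i_v)$ for the marks of a vertex $v$. The probability measure $\mu_n^{(i)}$ gives to $v$ the mass $n^{-1}(n_v-\sum_{v'\text{ child of }v}n_{v'})$. The subtree of descendants of $v$ thus has mass $n_v/n$.

\textbf{Notation.} Under $\E_{n,i}$, the tree $T$ is a copy of $T_n^{(i)}$, and $T_v$ is its subtree rooted at $v$. The children of the root have marks $(\Lambda_l,J_l)$. We set $S_l=\Lambda_l/n$, and let $\bS$ be the sequence $((S_l,J_l))_l$ completed with pairs $(0,0)$. Its law is $\bar\nu_n^{(i)}$, and the law of $(S_l)_l$ is $\nu_n^{(i)}$. Any function of a type is given the value $0$ at the placeholder type $0$.

\subsection{The continuous model}
\label{sec:frag}

\textbf{Typed mass partitions.} Let $\Sb$ be the set of lexicographically nonincreasing sequences $\bs=((s_l,i_l))_{l\geq1}$ in $[0,1]\times\{0,\ldots,\kappa\}$ such that $\sum_l s_l\leq1$, and $i_l=0$ exactly when $s_l=0$. It is a compact space for the weak convergence of the measures $(1-\sum_ls_l)\delta_{\mathbf 0}+\sum_ls_l\delta_{s_l\mathbf e_{i_l}}$ on $[0,1]^\kappa$, where $(\mathbf e_j)$ is the canonical basis of $\R^\kappa$ \cite{Ber08}. The largest mass of each type is a continuous function of $\bs$. So are the \emph{power sums}
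\[
\bs\mapsto\sum_l s_l^p\,y_{i_l},\qquad p>1,\quad \mathbf y\in\R^\kappa,
\]
which are integrals of $x\mapsto\sum_jy_jx_j^{p-1}$. Set
\[
w_i(\bs)=1-s_1\one_{\{i_1=i\}},
\]
and call $F:\Sb\to\R$ an \emph{$i$-test function} if it is continuous and $|F|\leq Cw_i$ for some constant $C$.

A family $\bnu=(\bar\nu^{(i)},i\in[\kappa])$ of measures on $\Sb$ is a vector of \emph{dislocation measures} if, for all $i$,
\[
\bar\nu^{(i)}\Big(\sum_ls_l<1\Big)=\bar\nu^{(i)}(w_i=0)=0,\qquad \bar\nu^{(i)}(s_1<1)>0,\qquad \int w_i\,\dd\bar\nu^{(i)}<\infty.
\]
When $\kappa=1$ we drop the types and the bars. The space is then denoted by $\Sd$, and its topology is that of uniform convergence.

\textbf{Homogeneous fragmentations.} The \emph{paintbox} $\mathsf p_{\bs}$ is the law of the following typed partition of $\N$. Independently, each integer picks the colour $l$ with probability $s_l$, and is left alone with probability $1-\sum_ls_l$. The integers of colour $l$ form a block of type $i_l$.

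Bertoin \cite{Ber08} constructs a process $\overline\Pi$ of typed partitions of $\N$ in which each block of type $j$ is split according to $\mathsf p_{\bs}$ at rate $\bar\nu^{(j)}(\dd\bs)$. Let $\bP_i$ be its law when it starts from a single block of type $i$. We write $a\sim_tb$ if $a$ and $b$ are in the same block at time $t$. We let $X_a(t)$ be the asymptotic frequency of the block containing $a$, which is nonincreasing in $t$. We use three properties that come with the construction.
\begin{itemize}
\item[(P1)] For $k\geq2$, the restriction of $\overline\Pi$ to $[k]$ is a continuous-time Markov chain with finitely many states. Under $\bP_i$, it jumps from its initial state to any set $A$ of other states at rate $\int\mathsf p_{\bs}(A)\,\bar\nu^{(i)}(\dd\bs)$.
\item[(P2)] Let $\bS(t)\in\Sb$ list the frequencies and types of the blocks at time $t$. Given $\bS(t)$, the law of $\overline\Pi(t)$ is $\mathsf p_{\bS(t)}$.
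\item[(P3)] Given the process up to time $t$, the blocks evolve independently. A block $B$ of type $j$ evolves as the restriction to $B$ of a process with law $\bP_j$, whose frequencies are multiplied by that of $B$.
\end{itemize}

\textbf{Fragmentation trees.} Fix $\gamma>0$. In the self-similar fragmentation, a block of frequency $x$ evolves $x^{-\gamma}$ times as fast as in $\overline\Pi$. The integers $a$ and $b$ therefore stay together for a time
\begin{equation}
\label{def:D}
D_{ab}=\int_0^\infty\one_{\{a\sim_tb\}}X_a(t)^\gamma\,\dd t,
\end{equation}
and $D_{aa}$ is the time at which $a$ is reduced to dust. Under $\bP_i$, the fragmentation tree $(\T^{(i)}_{\gamma,\bnu},\mu^{(i)}_{\gamma,\bnu})$ of \cite{Steph18} (see also \cite[Section 3]{Steph13}) is the compact rooted real tree, equipped with a probability measure and with points $L_a$, $a\in\N$, which is characterised as follows.
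\begin{itemize}
\item[(T1)] The highest common ancestor of $L_a$ and $L_b$ has height $D_{ab}$, and the union of the paths from the root to the $L_a$ is dense.
\item[(T2)] If $x$ is a strict ancestor of some $L_a$, the mass of the subtree $\T_x$ of descendants of $x$ is the asymptotic frequency of $\{b:L_b\in\T_x\}$. These values determine the measure.
\end{itemize}
For $\kappa=1$ and a dislocation measure $\nu$, we write $(\T_{\gamma,\nu},\mu_{\gamma,\nu})$.

\subsection{Main results}

Discrete trees carry their graph distance. The Gromov-Hausdorff-Prokhorov distance $d_{\mathrm{GHP}}$ between two rooted compact metric probability spaces is the infimum, over isometric embeddings in a common space, of the maximum of three quantities: the Hausdorff distance $d_{\mathrm H}$, the Prokhorov distance $d_{\mathrm P}$ and the distance between the roots. In both theorems, $\gamma>0$ is arbitrary.

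\textbf{Critical and solo regimes.}

\begin{thm}
\label{th:critical}
Let $\bnu$ be a vector of dislocation measures. Suppose that for every type $i$ and every $i$-test function $F$,
\begin{equation}
\label{hyp:critical}
n^\gamma\int F\,\dd\bar\nu_n^{(i)}\underset{n\to\infty}{\longrightarrow}\int F\,\dd\bar\nu^{(i)}.
\end{equation}
Then for every type $i$, in the GHP topology,
\[
\big(n^{-\gamma}\cdot T_n^{(i)},\mu_n^{(i)}\big)\overset{(d)}{\underset{n\to\infty}{\longrightarrow}}\big(\T^{(i)}_{\gamma,\bnu},\mu^{(i)}_{\gamma,\bnu}\big).
\]
\end{thm}

This is Theorem 2.2 of \cite{HS21} (we refer to the arXiv version), without two of its assumptions. There, either all the $\bar\nu^{(i)}$ create fragments of a new type or none does, and the intermediate case is left open. Moreover $\gamma<1$ is required unless the splittings of large individuals conserve the size.

In \cite{HS21}, the main hypothesis is written as the weak convergence
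\begin{equation}
\label{hyp:HS}
n^\gamma w_i\,\bar\nu_n^{(i)}\underset{n\to\infty}{\longrightarrow}w_i\,\bar\nu^{(i)}.
\end{equation}
Testing it against the bounded function $F/w_i$ gives (\ref{hyp:critical}) as soon as $w_i$ is continuous $\bar\nu^{(i)}$-a.e. Now $w_i$ is continuous everywhere except at \emph{ties}, where the largest mass is shared by a part of type $i$ and a part of another type. Ties are negligible in the monotype and solo cases, and in the growth models of \cite{HS21}. If $\bar\nu^{(i)}$ charges ties, then (\ref{hyp:HS}) has to be read in a finer topology that makes $w_i$ continuous, and it again implies (\ref{hyp:critical}). The next remark shows that some such precaution cannot be avoided.

\begin{rem}
Let $\kappa=2$, $c_1=2$ and $c_2=1/2$. For $n$ large, let an individual with marks $(n,i)$ have two children $(\lfloor n/2\rfloor+1,1)$ and $(\lceil n/2\rceil-1,2)$ with probability $c_in^{-\gamma}$, and a single child $(n,i)$ otherwise. Small individuals have no children. Let $\delta$ be the Dirac mass at $((\frac12,2),(\frac12,1),(0,0),\ldots)$. In the topology of $\Sb$, (\ref{hyp:HS}) holds with $\bnu=(\delta,\delta)$, whereas (\ref{hyp:critical}) holds with $\bnu=(2\delta,\delta/2)$. The second vector gives the true limit: the initial segment of $n^{-\gamma}\cdot T_n^{(1)}$ has asymptotic mean length $1/2$, and not $1$.
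\end{rem}

\textbf{Mixing regime.} Let $P_n(i,j)=q_n^{(i)}(i_1=j)$ be the probability that the largest child has type $j$. The second result is Theorem 2.3 of \cite{HS21}, again with no restriction on $\gamma$.

\begin{thm}
\label{th:mixing}
For each type $i$, let $\nu^{(i)}$ be a dislocation measure on $\Sd$ or the zero measure, not all of them being zero. Suppose that
\begin{equation}
\label{hyp:mixing}
n^\gamma(1-s_1)\,\nu_n^{(i)}\underset{n\to\infty}{\longrightarrow}(1-s_1)\,\nu^{(i)}\quad\text{weakly, for all } i,
\end{equation}
and that for some $\beta\in[0,\gamma)$,
\begin{equation}
\label{hyp:Q}
n^\beta(P_n-\mathrm{Id})\underset{n\to\infty}{\longrightarrow}Q,
\end{equation}
where $Q$ generates an irreducible Markov chain on $[\kappa]$ with invariant distribution $\chi$. Set $\nu=\sum_i\chi_i\nu^{(i)}$. Then for every type $i$, in the GHP topology,
\[
\big(n^{-\gamma}\cdot T_n^{(i)},\mu_n^{(i)}\big)\overset{(d)}{\underset{n\to\infty}{\longrightarrow}}\big(\T_{\gamma,\nu},\mu_{\gamma,\nu}\big).
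\]
\end{thm}

Since $\nu^{(i)}$ does not charge $\{s_1=1\}$, hypothesis (\ref{hyp:mixing}) gives $n^\gamma\int F\dd\nu_n^{(i)}\to\int F\dd\nu^{(i)}$ for all continuous $F$ on $\Sd$ with $|F|\leq C(1-s_1)$. Under the hypotheses of either theorem, we have in particular
\begin{equation}
\label{eq:rare}
\E_{n,i}[1-S_1]=O(n^{-\gamma}).
\end{equation}

\section{Scaling limits of MB trees: three preliminary estimates}
\label{sec:prelim}

From now on we assume the hypotheses of one of the two theorems. We speak of the \emph{critical case} for Theorem \ref{th:critical}, solo regime included, and of the \emph{mixing case} for Theorem \ref{th:mixing}.

\subsection{Asymptotics of a linear recursion}
\label{sec:transfer}

\textbf{Two operators.} The number $\#T$ of vertices has finite moments of all orders under $\E_{n,i}$. Indeed, the vertices of size $n$ form a line whose length has a geometric tail by (\ref{hyp:finite}). At most $n$ MB trees of smaller sizes stand on this line, and we conclude by induction on $n$. For $f:\N\times[\kappa]\to\R$, we can thus set
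\[
\LL f(n,i)=f(n,i)-\E_{n,i}\Big[\sum_lf(\Lambda_l,J_l)\Big],\qquad
\U f(n,i)=\E_{n,i}\Big[\sum_{v\in T}f(n_v,i_v)\Big].
\]
The operator $\U$ is linear and order preserving, and $\U f(n,i)$ only involves sizes at most $n$. The sum over $v\in T$ of $f(n_v,i_v)-\sum_{v'\text{ child of }v}f(n_{v'},i_{v'})$ telescopes to $f(n,i)$. Taking expectations and using the branching property gives
\begin{equation}
\label{eq:UL}
\U\LL f=f.
\end{equation}

\textbf{Cutting at a given size.} Let $\mathcal C_M$ be the set of vertices of size at most $M$ whose strict ancestors all have size larger than $M$. The sizes of these vertices add up to at most $n$. By the branching property, for any nonnegative function $\Psi$ of a tree,
\begin{equation}
\label{eq:cut}
\E_{n,i}\Big[\sum_{v\in\mathcal C_M}\Psi(T_v)\Big]\leq n\max_{m\leq M,\,j\in[\kappa]}\frac{\E_{m,j}[\Psi(T)]}{m}.
\end{equation}
With $\Psi(T)=\#T$, we see that $\U\one_{\{n\leq M\}}=O(n)$ for every fixed $M$.

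\textbf{The limiting constants.} For $p\geq1$ and $\mathbf y\in\R^\kappa$, the bounds $1-s_1^p\leq p(1-s_1)$ and $\sum_{l\geq2}s_l^p\leq1-s_1$ give
\begin{equation}
\label{eq:elementary}
\Big|y_{i_1}-\sum_ls_l^p\,y_{i_l}\Big|\leq(p+1)\|\mathbf y\|_\infty(1-s_1).
\end{equation}
Hence $y_i-\sum_ls_l^py_{i_l}$ is an $i$-test function when $p>1$. To a vector $\bnu$ of dislocation measures we can therefore associate the matrix $\Phi(p)$ defined by
\[
(\Phi(p)\mathbf y)_i=\int\Big(y_i-\sum_ls_l^p\,y_{i_l}\Big)\,\bar\nu^{(i)}(\dd\bs).
\]
It is invertible: if $|y_i|=\|\mathbf y\|_\infty>0$, then $|(\Phi(p)\mathbf y)_i|\geq|y_i|\int(1-\sum_ls_l^p)\,\dd\bar\nu^{(i)}>0$. In the mixing case, set
\[
\phi_i(p)=\int\Big(1-\sum_ls_l^p\Big)\,\dd\nu^{(i)},\qquad \phi(p)=\sum_i\chi_i\phi_i(p)>0.
\]
Note that $\phi(p)$ is the $1\times1$ matrix $\Phi(p)$ associated with $\nu$. For $\mathbf z\in\R^\kappa$, let
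\[
\Theta_p\mathbf z=\Phi(p)^{-1}\mathbf z\quad\text{(critical case)},\qquad
\Theta_p\mathbf z=\frac{\chi\cdot\mathbf z}{\phi(p)}\,(1,\ldots,1)\quad\text{(mixing case)}.
\]

\begin{prop}
\label{prop:transfer}
Let $p\geq1+\gamma$ and $\mathbf z\in\R^\kappa$. If $g(n,i)=(z_i+o(1))\,n^{p-\gamma}$ for all $i$, then
\[
\U g(n,i)=\big((\Theta_p\mathbf z)_i+o(1)\big)\,n^p\quad\text{for all }i.
\]
\end{prop}

\begin{proof}
We first exhibit, for each $\mathbf z$, a function $f_{\mathbf z}$ such that
\begin{equation}
\label{eq:approx}
f_{\mathbf z}(n,i)=\big((\Theta_p\mathbf z)_i+o(1)\big)n^p\qquad\text{and}\qquad\LL f_{\mathbf z}(n,i)=(z_i+o(1))\,n^{p-\gamma}.
\end{equation}

$\bullet$ In the critical case, take $f_{\mathbf z}(n,i)=y_in^p$ with $\mathbf y=\Phi(p)^{-1}\mathbf z$. Then (\ref{eq:approx}) is hypothesis (\ref{hyp:critical}) for the test function $y_i-\sum_ls_l^py_{i_l}$.

$\bullet$ In the mixing case, let $y=\chi\cdot\mathbf z/\phi(p)$. The vector $(y\phi_i(p)-z_i)_i$ is orthogonal to $\chi$. Since $Q$ is irreducible, its range is $\chi^\perp$, so this vector equals $Q\mathbf c$ for some $\mathbf c\in\R^\kappa$. Take
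\[
f_{\mathbf z}(n,i)=y\,n^p+c_i\,n^{p'},\qquad p'=p+\beta-\gamma\in[1,p).
\]
By (\ref{hyp:mixing}), $\LL$ maps the first term to $(y\phi_i(p)+o(1))n^{p-\gamma}$. By (\ref{eq:elementary}), (\ref{eq:rare}) and (\ref{hyp:Q}), it maps the second term to
\[
n^{p'}\E_{n,i}\Big[c_i-\sum_lS_l^{p'}c_{J_l}\Big]=n^{p'}\big(c_i-(P_n\mathbf c)_i+O(n^{-\gamma})\big)=\big(-(Q\mathbf c)_i+o(1)\big)\,n^{p-\gamma}.
\]
Adding the two contributions gives (\ref{eq:approx}).

Now let $f_*=f_{(1,\ldots,1)}$ and $\veps>0$. We have $g-\LL f_{\mathbf z}=o(n^{p-\gamma})$ and $\LL f_*\sim n^{p-\gamma}$, so there are $M$ and $C$ such that
\[
|g-\LL f_{\mathbf z}|\leq\veps\,\LL f_*+C\,\one_{\{n\leq M\}}\quad\text{on }\N\times[\kappa].
\]
Applying $\U$ and using (\ref{eq:UL}), we get $|\U g-f_{\mathbf z}|\leq\veps f_*+O(n)$. As $f_*=O(n^p)$, $p>1$ and $\veps$ is arbitrary, this shows that $\U g-f_{\mathbf z}=o(n^p)$.
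\end{proof}

\subsection{On the height of the discrete trees}

Let $H=H(T)$ be the number of generations of $T$, that is, its height plus one.

\begin{prop}
\label{prop:height}
If $r\gamma\geq1+\gamma$, then $\sup_{n,i}n^{-r\gamma}\,\E_{n,i}[H^r]<\infty$.
\end{prop}

\begin{proof}
Set $p=r\gamma$ and $u(n,i)=\E_{n,i}[H^r]<\infty$. Since $(H-1)^r$ is at most the sum of $H(T_v)^r$ over the children $v$ of the root,
\[
\LL u(n,i)\leq\E_{n,i}\big[H^r-(H-1)^r\big]\leq r\,\E_{n,i}\big[H^{r-1}\big]\leq r\,u(n,i)^{1-1/r}.
\]
Let $K_M=\max_{n\leq M,\,i}n^{-p}u(n,i)$. For $n\leq M$ we obtain $\LL u(n,i)\leq rK_M^{1-1/r}n^{p-\gamma}$. By Proposition \ref{prop:transfer}, $\U$ maps the function $n^{p-\gamma}$ to a function bounded by $Cn^p$, for some constant $C$. Applying $\U$ thus gives $K_M\leq CrK_M^{1-1/r}$, that is, $K_M\leq(Cr)^r$ for all $M$.
\end{proof}

\subsection{On the moments of fragmentation trees}
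\label{sec:moments}

Here $\bnu$ is any vector of dislocation measures. We show that the joint moments of the variables (\ref{def:D}) determine their law and satisfy a triangular linear system.

\begin{lem}
\label{lem:expo}
There is a constant $c$ such that $\bE_i[D_{ab}^k]\leq k!\,c^k$ for all $i,a,b,k$.
\end{lem}

\begin{proof}
By (P1), two distinct integers are separated at a positive rate, whatever the initial type. By (P2), it follows that $\theta=\max_j\bE_j[X_a(1)^\gamma]<1$. By (P3), the conditional expectation of $X_a(t+t')^\gamma$ given the process up to time $t$ is at most $\theta^{\lfloor t'\rfloor}$. That of $\int_t^\infty X_a(t')^\gamma\dd t'$ is therefore at most $c=(1-\theta)^{-1}$. It remains to integrate successively in $t_k,\ldots,t_1$ in the bound
\[
D_{ab}^k\leq D_{aa}^k=k!\int_{0<t_1<\cdots<t_k}\prod_{m=1}^kX_a(t_m)^\gamma\,\dd t_1\cdots\dd t_k.\qedhere
\]
\end{proof}

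\begin{lem}
\label{lem:small}
For every $i$-test function $F$, we have $t^{-1}\bE_i[F(\bS(t))]\to\int F\,\dd\bar\nu^{(i)}$ as $t\downarrow0$.
\end{lem}

\begin{proof}
For $k\geq2$, the power sum $\sigma_{k,j}(\bs)=\sum_ls_l^k\one_{\{i_l=j\}}$ is the $\mathsf p_{\bs}$-probability that $k$ given integers lie in a common block of type $j$. Let $\tilde w=1-\sigma_{2,i}$, and let $F_0$ be a product, possibly empty, of such power sums. Using disjoint sets of integers for the different factors, we can write $(\tilde wF_0)(\bs)=\mathsf p_{\bs}(A)$. Here $A$ is a set of typed partitions of some $[k]$ which does not contain the one-block partition of type $i$. By (P2) and (P1), the claim holds for $F=\tilde wF_0$.

The $\sigma_{k,j}$ are continuous. They separate the points of the compact space $\Sb$, since they are the moments of the measures $\sum_ls_l^2\one_{\{i_l=j\}}\delta_{s_l}$ on $[0,1]$. By the Stone-Weierstrass theorem, the measures $t^{-1}\tilde w(\bs)\bP_i(\bS(t)\in\dd\bs)$ converge weakly to the finite measure $\tilde w\,\bar\nu^{(i)}$.

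Finally $\tilde w\geq\frac34w_i$. Indeed $\sigma_{2,i}\leq s_1$ if $i_1=i$, and $\sigma_{2,i}\leq s_1(1-s_1)\leq\frac14$ otherwise. For an $i$-test function $F$, the ratio $F/\tilde w$ is thus bounded, and continuous outside the $\bar\nu^{(i)}$-null set $\{w_i=0\}$. The claim follows.
\end{proof}

\textbf{Monomials and graphs.} By a \emph{graph} $G=(V,E)$ we mean a finite graph with $V\subset\N$, loops and multiple edges being allowed. For $E'\subset E$, the graph $G-E'$ has the same vertices as $G$ and edge set $E\setminus E'$. For a symmetric array $d=(d_{ab})$, put $d^G=\prod_{ab\in E}d_{ab}$. Every monomial in the entries of $d$ is of this form. Set
\[
m_G(i)=\bE_i\big[D^G\big],\qquad p(G)=\#V+\gamma\,\#E.
\]
These moments are finite by Lemma \ref{lem:expo}.

Call $G$ \emph{reduced} if it has at least one edge and no isolated vertex (a vertex with a loop is not isolated). Then $p(G)\geq1+\gamma$. For such a graph, consider the maps $\varphi:V\to\N$ that are constant on each connected component. For $l\in\varphi(V)$, let $G_l$ be the subgraph induced on $\varphi^{-1}(l)$, which is again reduced. Let $\Sp(G)$ be the set of those maps that are not constant on $V$, and define
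\[
\Gamma_G(\bs)=\sum_{\varphi\in\Sp(G)}\ \prod_{l\in\varphi(V)}s_l^{p(G_l)}m_{G_l}(i_l).
\]
Since $\Sp(G)$ does not contain the constant map $1$,
\begin{equation}
\label{eq:split}
\sum_{\varphi\in\Sp(G)}\ \prod_{a\in V}s_{\varphi(a)}\leq1-s_1^{\#V}\leq\#V\,(1-s_1).
\end{equation}
Hence $|\Gamma_G|\leq C(1-s_1)$. Grouping the maps $\varphi$ according to the partition of $V$ that they induce, we write $\Gamma_G$ as a finite combination of sums over distinct indices. By inclusion-exclusion, it is a polynomial in power sums with exponents larger than $1$. So $\Gamma_G$ is continuous, and it is an $i$-test function for every $i$.

\begin{prop}
\label{prop:system}
For every reduced graph $G$ and every type $i$,
\[
\big(\Phi(p(G))\,m_G\big)_i=\sum_{e\in E}m_{G-e}(i)+\int\Gamma_G\,\dd\bar\nu^{(i)}.
\]
\end{prop}

For a single vertex with loops, this is the known recursion for the moments of exponential functionals \cite{CPY97,Steph18}.

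\begin{proof}
Let $D_{ab}(t)$ be the integral (\ref{def:D}) restricted to $[t,\infty)$. We compute the limit of $t^{-1}\bE_i[D^G-D(t)^G]$ as $t\downarrow0$ in two ways.

The integrand in (\ref{def:D}) is nonincreasing and at most $1$. It tends to $1$ a.s.\ at time $0$, because $\bE_i[1-X_a(t)]=\bP_i(a\not\sim_ta')=O(t)$ for $a'\neq a$, by (P2) and (P1). So $t^{-1}(D^G-D(t)^G)$ converges a.s.\ to $\sum_eD^{G-e}$, and lies between $0$ and this limit. By dominated convergence, its expectation tends to $\sum_em_{G-e}(i)$.

On the other hand, $D(t)^G$ vanishes unless each component of $G$ lies in one block of $\overline\Pi(t)$ with positive frequency. By (P2), given $\bS(t)=\bs$, each $a\in V$ falls in the block $\varphi(a)$ with joint probability $\prod_as_{\varphi(a)}$. By (P3), the conditional expectation of $D(t)^G$ is then $\prod_ls_l^{\gamma\#E(G_l)}m_{G_l}(i_l)$. Setting apart the constant maps $\varphi$, we get
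\[
\bE_i\big[D^G-D(t)^G\big]=\bE_i\big[F(\bS(t))\big],\qquad F(\bs)=m_G(i)-\sum_ls_l^{p(G)}m_G(i_l)-\Gamma_G(\bs).
\]
As $F$ is an $i$-test function, Lemma \ref{lem:small} concludes the proof.
\end{proof}

\section{Scaling limits of MB trees: proofs of Theorems \ref{th:critical} and \ref{th:mixing}}
\label{sec:proofs}

The two theorems are proved together. In the critical case, $D$, $m_G$ and $\Gamma_G$ refer to $\bnu$. In the mixing case they refer to the monotype fragmentation with measure $\nu$. We then regard $m_G$ as a constant function of the type, and $\Gamma_G$ depends on the masses only.

\subsection{Convergence of the marginals}

Given $T$, let $x_1,x_2,\ldots$ be independent vertices with law $\mu_n^{(i)}$. Let $\Delta_{ab}\geq1$ be the number of common ancestors of $x_a$ and $x_b$, a vertex being counted among its own ancestors.

\begin{prop}
\label{prop:moments}
For every graph $G$ and every type $i$, we have $\E_{n,i}\big[(n^{-\gamma}\Delta)^G\big]\to m_G(i)$ as $n\to\infty$.
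\end{prop}

\begin{proof}
Set $u_G(n,i)=n^{\#V}\E_{n,i}[\Delta^G]$, so that the claim reads $n^{-p(G)}u_G(n,i)\to m_G(i)$. We argue by induction on the number of edges, the case $E=\emptyset$ being trivial. Isolated vertices do not affect the claim, so let $G$ be reduced and write $p=p(G)$.

Remove the root of $T$. The number $\Delta_{ab}-1$ is zero unless $x_a$ and $x_b$ lie in the same one of the remaining subtrees. In that case it counts their common ancestors in this subtree. Given the first generation, the subtrees are independent MB trees. Independently of them, each $x_a$ falls in the $l$-th one with probability $\Lambda_l/n$, and is then distributed according to its normalised measure. Since $G$ has no isolated vertex,
\[
n^{\#V}\E_{n,i}\big[(\Delta-1)^G\big]=\E_{n,i}\Big[\sum_lu_G(\Lambda_l,J_l)+\sum_{\varphi\in\Sp(G)}\ \prod_{l\in\varphi(V)}u_{G_l}(\Lambda_l,J_l)\Big].
\]
Expanding the product $(\Delta-1)^G=\prod_{ab\in E}(\Delta_{ab}-1)$, we obtain the exact recursion
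\begin{equation}
\label{eq:recursion}
\LL u_G(n,i)=\sum_{\emptyset\neq E'\subset E}(-1)^{\#E'+1}u_{G-E'}(n,i)+\E_{n,i}\Big[\sum_{\varphi\in\Sp(G)}\ \prod_{l\in\varphi(V)}u_{G_l}(\Lambda_l,J_l)\Big].
\end{equation}
All the graphs on the right-hand side have fewer edges than $G$, so the induction hypothesis applies to them.

$\bullet$ Since $p(G-E')=p-\gamma\#E'$, the first sum in (\ref{eq:recursion}) equals $\big(\sum_em_{G-e}(i)+o(1)\big)n^{p-\gamma}$.

$\bullet$ Let $G'=(V',E')$ be one of the finitely many graphs $G_l$. As $E'\neq\emptyset$, the induction hypothesis implies
\[
\max_{\lambda\leq n,\,j\in[\kappa]}\ (\lambda/n)^{\gamma\#E'}\,\big|\lambda^{-p(G')}u_{G'}(\lambda,j)-m_{G'}(j)\big|\underset{n\to\infty}{\longrightarrow}0.
\]
In other words, uniformly in $\lambda\leq n$ and $j$,
\[
n^{-p(G')}u_{G'}(\lambda,j)=(\lambda/n)^{\#V'}\Big((\lambda/n)^{\gamma\#E'}m_{G'}(j)+o(1)\Big).
\]
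We multiply these estimates, using $\sum_lp(G_l)=p$, and sum over $\varphi$ with the help of (\ref{eq:split}). The variable in the last expectation of (\ref{eq:recursion}) is then seen to equal $n^p\big(\Gamma_G(\bS)+o(1)(1-S_1)\big)$, where $o(1)$ is bounded by a deterministic sequence tending to $0$.

Taking expectations and using (\ref{eq:rare}) together with (\ref{hyp:critical}) or (\ref{hyp:mixing}), we find
\[
\LL u_G(n,i)=(z_i+o(1))\,n^{p-\gamma},\qquad z_i=\sum_{e\in E}m_{G-e}(i)+\int\Gamma_G\,\dd\bar\nu^{(i)},
\]
with $\nu^{(i)}$ in place of $\bar\nu^{(i)}$ in the mixing case. By (\ref{eq:UL}) and Proposition \ref{prop:transfer}, $n^{-p}u_G(n,i)$ converges to $(\Theta_p\mathbf z)_i$. Now Proposition \ref{prop:system} says that $\Phi(p)m_G=\mathbf z$ in the critical case. Applied to $\nu=\sum_i\chi_i\nu^{(i)}$, it says that $\phi(p)m_G=\chi\cdot\mathbf z$ in the mixing case. In both cases, $\Theta_p\mathbf z=m_G$.
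\end{proof}

From now on the type $i$ is fixed, and $(\T,\mu)$ is the announced limit. Let $\T_n$ be the real tree obtained from $T_n^{(i)}$ by adding an edge below the root, rooting the tree at the lower end of this edge, and turning every edge into a segment of length $n^{-\gamma}$. With $\mu_n=\mu_n^{(i)}$, the space $(\T_n,\mu_n)$ is within GHP distance $n^{-\gamma}$ of $(n^{-\gamma}\cdot T_n^{(i)},\mu_n^{(i)})$, so we may work with it instead. In $\T_n$, the highest common ancestor of $x_a$ and $x_b$ has height $n^{-\gamma}\Delta_{ab}$.

Let $\RR_{n,k}$ be the subtree of $\T_n$ spanned by the root and $x_1,\ldots,x_k$, and let $\eta_{n,k}=k^{-1}\sum_{a\leq k}\delta_{x_a}$. Define $(\RR_k,\eta_k)$ in the same way from $\T$ and $L_1,\ldots,L_k$.

\begin{cor}
\label{cor:marginals}
For every $k$, the array $(n^{-\gamma}\Delta_{ab})_{a,b\leq k}$ converges in distribution to $(D_{ab})_{a,b\leq k}$, and $(\RR_{n,k},\eta_{n,k})$ converges in distribution to $(\RR_k,\eta_k)$ in the GHP topology.
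\end{cor}

\begin{proof}
By Lemma \ref{lem:expo}, the array $(D_{ab})_{a,b\leq k}$ has small exponential moments, so its joint moments determine its law. The first claim thus follows from Proposition \ref{prop:moments}.

Next, consider a tree spanned by its root and $k$ points, and let $d_{ab}$ be the heights of their highest common ancestors. For $\tau\in[0,1]$, denote by $(a,\tau)$ the ancestor of the $a$-th point at height $\tau d_{aa}$. The distance between $(a,\tau)$ and $(b,\tau')$ is
\[
\tau d_{aa}+\tau'd_{bb}-2\min(\tau d_{aa},\tau'd_{bb},d_{ab}).
\]
Given two such trees, with arrays $d$ and $d'$, match the points that have the same parameters. This correspondence has distortion at most $4\|d-d'\|_\infty$, and it matches the roots and the $k$ marked points. The two trees, with their empirical measures, are therefore at GHP distance at most $2\|d-d'\|_\infty$. The second claim follows.
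\end{proof}

\subsection{Tightness}

\begin{lem}
\label{lem:tight}
As $k\to\infty$, we have $\sup_n\E_{n,i}\big[d_{\mathrm H}(\RR_{n,k},\T_n)\big]\to0$.
\end{lem}

\begin{proof}
Fix $r$ such that $r\gamma=1+\gamma$, and let $\veps\in(0,1)$. Call a vertex \emph{heavy} if its size exceeds $\veps n$, and let $\mathcal K$ be the subtree of $\T_n$ spanned by the root and the heavy vertices. The heavy vertices without a heavy child carry disjoint subtrees of mass larger than $\veps$. There are thus at most $1/\veps$ of them.

Every point of $\T_n$ is within distance $W=n^{-\gamma}\max_{v\in\mathcal C_{\veps n}}H(T_v)$ of $\mathcal K$, where $\max\emptyset=0$. By (\ref{eq:cut}) and Proposition \ref{prop:height},
\begin{equation}
\label{eq:W}
\E_{n,i}[W^r]\leq n^{-1-\gamma}\cdot n\max_{m\leq\veps n}Cm^{\gamma}\leq C\veps^{\gamma},
\end{equation}
where $C$ depends neither on $n$ nor on $\veps$. If each heavy vertex without a heavy child has one of $x_1,\ldots,x_k$ among its descendants, then $\mathcal K\subset\RR_{n,k}$. Given $T$, this fails with probability at most $\veps^{-1}(1-\veps)^k$. Hence
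\[
\E_{n,i}\big[d_{\mathrm H}(\RR_{n,k},\T_n)\big]\leq(C\veps^\gamma)^{1/r}+\veps^{-1}(1-\veps)^k\,\E_{n,i}[n^{-\gamma}H].
\]
The last expectation is bounded in $n$, by Proposition \ref{prop:height}. Let $k\to\infty$ and then $\veps\to0$.
\end{proof}

\begin{rem}
The compactness of $\T$ is proved in \cite{Steph18} under an irreducibility assumption on the types. In our setting it holds without this assumption. Indeed, for $m\geq k$, the distance $d_{\mathrm H}(\RR_k,\RR_m)=\max_{a\leq m}\min_{b\leq k}(D_{aa}-D_{ab})$ is a continuous function of the array $D$. By Corollary \ref{cor:marginals} and Fatou's lemma, its expectation is at most the supremum in Lemma \ref{lem:tight}, whatever $m$. So $\bigcup_k\RR_k$ is a.s.\ totally bounded, and its completion $\T$ is compact.
\end{rem}

\subsection{Adding the measure and concluding}

\begin{lem}
\label{lem:measure}
As $k\to\infty$, we have $\sup_n\E_{n,i}\big[d_{\mathrm P}(\eta_{n,k},\mu_n)\big]\to0$, and $(\RR_k,\eta_k)\to(\T,\mu)$ a.s.\ in the GHP topology.
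\end{lem}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lem:tight}. The tree $\mathcal K$ is a union of at most $1/\veps$ segments of length at most $n^{-\gamma}H$. It is thus covered by $N\leq\veps^{-1}(1+\veps^{-1}n^{-\gamma}H)$ sets of diameter at most $\veps$. So $\T_n$ has a partition into $N$ Borel sets $A_1,\ldots,A_N$ of diameter at most $\veps+2W$, which depends on $T$ only. Then
\[
d_{\mathrm P}(\eta_{n,k},\mu_n)\leq\veps+2W+\sum_{j=1}^N|\eta_{n,k}(A_j)-\mu_n(A_j)|.
\]
Given $T$, the last sum has expectation at most $\sum_j\sqrt{\mu_n(A_j)/k}\leq\sqrt{N/k}$. Since $\E_{n,i}[N]$ is bounded in $n$, the first claim follows from (\ref{eq:W}), by letting $k\to\infty$ and then $\veps\to0$.

For the second claim, $d_{\mathrm H}(\RR_k,\T)\to0$ by (T1) and compactness. Let $\mu'$ be a subsequential weak limit of $(\eta_k)$. Let $x$ be a strict ancestor of some $L_a$, other than the root, and let $y$ be a strict ancestor of $x$. The closed set $\T_x$ is contained in the open set $\T_y\setminus\{y\}$. By (T2) and the portmanteau theorem,
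\[
\mu(\T_x)\leq\mu'(\T_x)\leq\mu'(\T_y\setminus\{y\})\leq\mu(\T_y).
\]
Letting $y$ increase to $x$ gives $\mu'(\T_x)=\mu(\T_x)$. Hence $\mu'=\mu$ by (T2), and $\eta_k\to\mu$ weakly.
\end{proof}

\noindent\textit{End of the proofs of Theorems \ref{th:critical} and \ref{th:mixing}.} For each $k$, $(\RR_{n,k},\eta_{n,k})$ converges in distribution to $(\RR_k,\eta_k)$ by Corollary \ref{cor:marginals}. As $k\to\infty$, the latter converges to $(\T,\mu)$ by Lemma \ref{lem:measure}. Lemmas \ref{lem:tight} and \ref{lem:measure} also give
\[
\lim_{k\to\infty}\ \sup_n\ \E_{n,i}\Big[d_{\mathrm{GHP}}\big((\RR_{n,k},\eta_{n,k}),(\T_n,\mu_n)\big)\Big]=0.
\]
By the standard approximation theorem \cite[Theorem 3.2]{Bill99}, these three facts imply that $(\T_n,\mu_n)$ converges in distribution to $(\T,\mu)$. \qed

\end{document}
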